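\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{remmark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{Degenerate diffusion with a drift potential:\\
short proofs of uniqueness and of free boundary convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\footnotesize {\bf Abstract: } We give a short proof of the theorem of Kim and
Lei on the porous medium equation with a drift potential. Uniqueness of
viscosity solutions follows from one doubling of variables, with no analysis of
the free boundary. Convergence of the free boundary follows from one barrier,
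with no entropy estimate. The same barrier gives an exponential rate for every
confining potential with a single critical point, convex or not.}
\end{quote}

\section{Introduction}

Let $m>1$ and $\Phi\in C^2(\R^n)$, and let $\rho_0\ge0$ be continuous and
compactly supported, with mass $m_0=\int\rho_0>0$. Our subject is the equation
\begin{equation}\label{density}
\rho_t=\Delta\rho^m+\nabla\cdot(\rho\nabla\Phi),\qquad \rho(\cdot,0)=\rho_0 .
\end{equation}
Write $a=m-1$. The pressure $u=\frac ma\rho^a$, with initial value $u_0$, solves
$$
u_t=F[u]:=a\,u\,(\Delta u+\Delta\Phi)+\nabla u\cdot(\nabla u+\nabla\Phi).
\leqno\mbox{(PME--D)}
$$
We recover the density as $\rho=\beta(u):=(\frac am u)^{1/a}$, and we call
$\int\beta(u)\,dx$ the \emph{mass} of $u$. The free boundary at time $t$ is
$\Gamma_t(u)=\partial\{u(\cdot,t)>0\}$.

For $\Phi\equiv0$ this is the porous medium equation \cite{V}. Its viscosity
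theory is due to Caffarelli and V\'azquez \cite{CV}, and was extended by
Br\"andle and V\'azquez \cite{BV}. Weak solutions of \eqref{density} were
studied in \cite{BH} on bounded domains, where uniform convergence to
equilibrium was also proved, and in \cite{CGJ} on $\R^n$. For uniformly convex
$\Phi$ the entropy method gives exponential convergence in $L^1$; see
\cite{CJMTU} and, for recent developments, \cite{ACM}. Finer results for
quadratic $\Phi$ are in \cite{LV} and \cite{DS}.

Kim and Lei \cite{KL} carried the viscosity theory over to (PME--D) and used it
to prove that the free boundary converges. Their comparison principle follows
\cite{CV}. It regularizes both functions over space--time balls, rules out
infinite speed at a contact point of the two free boundaries, and proves a
non-tangential growth estimate there. For the rate of convergence they start
from the $L^1$ decay of \cite{CJMTU}, turn it into pointwise lower and upper
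bounds, and then move the free boundary inward with local barriers. We prove
their theorem without any of these steps.

Put $C_1=\max_{\supp u_0}(u_0+\Phi)$, and let $d_H$ denote the Hausdorff
distance. A function has \emph{bounded support on $[0,T]$} if it vanishes
outside a fixed ball for $0\le t\le T$.

\begin{mainthm}
(PME--D) has a viscosity solution $u$ in $\R^n\times[0,\infty)$ with initial
data $u_0$. It has bounded support on $[0,T]$ for small $T$, and for every $T$
if the set $\{\Phi\le C_1\}$ or the Hessian $D^2\Phi$ is bounded. Moreover:
\begin{itemize}
\item[(a)] Every viscosity solution with data $u_0$ lies above $u$, and one with
bounded support on $[0,T]$ equals $u$ there. On any interval $[0,T]$ on which
$u$ has bounded support, $u$ has mass $m_0$, it is the only viscosity solution
with this data and mass, and $\beta(u)$ is the weak solution of \cite{BH} and
\cite{CJMTU}.
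\item[(b)] Suppose that $\{\Phi\le C_1\}$ is bounded and that $\nabla\Phi$
vanishes only at the minimum point of $\Phi$. Then there is a unique $C_0$ for
which $u_\infty=(C_0-\Phi)_+$ has mass $m_0$, and there are $K,\alpha>0$ such
that
\begin{equation}\label{rate}
\|u(\cdot,t)-u_\infty\|_{L^\infty}
+d_H\big(\Gamma_t(u),\Gamma(u_\infty)\big)\le Ke^{-\alpha t}
\quad\mbox{for all }t\ge0 .
\end{equation}
\item[(c)] If $D^2\Phi\ge k_0I$ with $k_0>0$, then \eqref{rate} holds with $K$
and $\alpha$ depending only on $m$, $n$, $k_0$, $m_0$, $\max u_0$ and the $C^2$
norm of $\Phi$ on $\{\Phi\le C_1\}$.
\end{itemize}
\end{mainthm}

\begin{remmark}
1. We have spelled out two conventions that are tacit in \cite{KL}. First,
solutions there have bounded support on bounded time intervals
\cite[Corollary 2.17]{KL}. This is automatic for bounded solutions when
$D^2\Phi$ is bounded (Lemma \ref{speed}). For general $\Phi$, uniqueness is
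false without some such restriction (Remark \ref{example}). Second, the proof
of (b) in \cite{KL} uses that the sublevel sets of $\Phi$ are bounded. Some
confinement is needed: for $\Phi=-e^{-|x|^2}$ and large $m_0$ there is no
$C_0$.

2. Part (b) is stronger than in \cite{KL}, where no rate is obtained for
nonconvex $\Phi$. The hypothesis of (c) is the meaning given to strict
convexity in \cite[Theorem 3.2]{KL}. Any strictly convex $\Phi$ that attains
its minimum is covered by (b).
\end{remmark}

The proof has two ideas. For (a), we squeeze the viscosity solution between
positive classical solutions. The upper bound is immediate, as in \cite{CV}.
For the lower bound we double the space variable, as in \cite{CIL}, and
penalize with a profile satisfying $gg''=g'$. This profile absorbs the mismatch
between the two diffusion coefficients, and the computation is the same on and
off the free boundary (Lemma \ref{key}). Our penalization has a shrinking
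radius, a device borrowed from the inf-convolutions of \cite{CV,KL}.

For (b) and (c), we trap $u$ between two of the equilibria $(C-\Phi)_+$, which
already serve as barriers in \cite{BH,KL}. We then show that the gap between
them contracts by a fixed factor in a fixed time. This is the classical
oscillation scheme of De Giorgi and Moser, applied to $u+\Phi$. A variant of
the usual barrier for spreading positivity carries the gain out to the free
boundary, with the drift taking over where the diffusion degenerates.

As far as we know, this choice of penalization and the rate in (b) are new. The
only results we quote are the standard ones in Theorem \ref{known}, together
with the classical maximum principle.

\section{Viscosity Solution}

\subsection{Definition and Basic Properties}

We use the definitions of \cite{KL}. Below,
$\Sigma=\bigcup_{t_1\le t\le t_2}\overline{\Sigma(t)}\times\{t\}$ is a compact
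cylinder-like domain with parabolic boundary $\partial_p\Sigma$. A function
$\varphi$ \emph{touches $v$ from below} at $(x_0,t_0)$ if $v-\varphi$ has a
local minimum zero there, relative to $\{t\le t_0\}$. Touching from above is
defined symmetrically.

\begin{defn}
A continuous $\varphi\ge0$ is a \emph{classical free boundary subsolution} in
$\Sigma$ if it is $C^{2,1}$ on $\overline{\{\varphi>0\}}$, satisfies
$\varphi_t\le F[\varphi]$ there, and has $\nabla\varphi\ne0$ on its free
boundary. We write $\varphi\prec v$ on $\partial_p\Sigma$ if $\varphi<v$ on
$\partial_p\Sigma\cap\overline{\{\varphi>0\}}$.
\end{defn}

\begin{defn}\label{visc}
Let $v\ge0$ be continuous. It is a \emph{viscosity subsolution} if
$\varphi_t\le F[\varphi]$ at every point where some $\varphi\in C^{2,1}$
touches it from above. It is a \emph{viscosity supersolution} if
\begin{itemize}
\item[(i)] $\varphi_t\ge F[\varphi]$ at every point of $\{v>0\}$ where some
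$\varphi\in C^{2,1}$ touches it from below;
\item[(ii)] every classical free boundary subsolution $\varphi$ in $\Sigma$
with $\varphi\prec v$ on $\partial_p\Sigma$ satisfies $\varphi\le v$ in
$\Sigma$.
\end{itemize}
It is a \emph{viscosity solution} with initial data $u_0$ if it is both, and
$v(\cdot,t)\to u_0$ uniformly as $t\to0$.
\end{defn}

The subsolution condition is automatic at zeros of $v$, because there
$\varphi=0$, $\nabla\varphi=0$ and $\varphi_t\le0$. So a continuous $v\ge0$
that satisfies $v_t\le F[v]$ classically in $\{v>0\}$ is a viscosity
subsolution.

For supersolutions we work with a pointwise condition. A continuous $v\ge0$ has
\emph{property} (S) if the inequality in (i) holds at all points, including the
zeros of $v$, for test functions of either sign.

\begin{lemma}\label{S}
The following functions have property {\rm(S)}:
\begin{itemize}
\item[(a)] every viscosity supersolution $v$;
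\item[(b)] $W_+$, whenever $W\in C^{2,1}$ and $W_t\ge F[W]$ on $\{W\ge0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\varphi$ touch $v$ from below at a zero $(x_0,t_0)$ of $v$, and put
$p=\nabla\varphi(x_0,t_0)$. If the inequality fails, choose $b$ with
$\varphi_t(x_0,t_0)<b<p\cdot(p+\nabla\Phi(x_0))$ and set
$$
\psi=b(t-t_0)+p\cdot(x-x_0)-N|x-x_0|^2 .
$$
Fix $N$ large and then $r$ small. By Taylor's formula, $\psi<\varphi\le v$ in
$\Sigma=\overline{B_r}(x_0)\times[t_0-r,t_0]$ except at $(x_0,t_0)$. For small
$\delta>0$ we therefore have $\psi+\delta<v$ on $\partial_p\Sigma$, and by
continuity $\psi_t<F[\psi+\delta]$ in $\Sigma$.

If $p\ne0$, then $\nabla\psi\neq0$ in $\Sigma$. If $p=0$, then $b<0$, and
$\nabla\psi$ vanishes only on $\{x=x_0\}$, where $\psi+\delta>0$. In both cases
$(\psi+\delta)_+$ is a classical free boundary subsolution. Now (ii) gives
$v(x_0,t_0)\ge\delta$, a contradiction.

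(b) Let $\varphi$ touch $W_+$ from below. The inequality is clear where $W>0$.
Where $W<0$ we have $\nabla\varphi=0$ and $\varphi_t\ge0$. At a point where
$W=0$, one-sided differentiation gives
$$
\xi\cdot\nabla\varphi-\tau\varphi_t\le(\xi\cdot\nabla W-\tau W_t)_+
\qquad(\xi\in\R^n,\ \tau\ge0).
$$
The choice $(\xi,\tau)=(\nabla\varphi,0)$ yields
$|\nabla\varphi|^2\le\nabla\varphi\cdot\nabla W$. The choice
$(\nabla W+\nabla\Phi,1)$ makes the right side zero. Hence
$\varphi_t\ge\nabla\varphi\cdot(\nabla W+\nabla\Phi)\ge F[\varphi]$.
\end{proof}

\begin{lemma}\label{contact}
Let $v$ be a viscosity subsolution, and let $w>0$ satisfy $w_t>F[w]$
classically. If $v<w$ on $\partial_p\Sigma$, then $v<w$ in $\Sigma$.
\end{lemma}

\begin{proof}
At a first contact point $w$ would touch $v$ from above, giving $w_t\le F[w]$.
\end{proof}

\subsection{Weak Solutions}

A \emph{weak solution} of \eqref{density} in $\R^n$ is a locally bounded
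distributional solution $\rho\ge0$ with $\rho\in C([0,T];L^1_{loc})$ and
$\nabla\rho^m\in L^2_{loc}(\R^n\times[0,T])$. In \cite{BH} the equation is
posed in a smooth bounded domain $\Omega$ with zero flux through
$\partial\Omega$. There $\rho$ is bounded, lies in $C([0,T];L^1(\Omega))$, and
is tested against $C^{2,1}$ functions with zero normal derivative.

Since $\Delta\Phi$ is only continuous, we will replace it by a smooth function
$c(x)$. Let
$$
F_c[w]=a\,w\,(\Delta w+c)+\nabla w\cdot(\nabla w+\nabla\Phi).
$$
If $w>0$ solves $w_t=F_c[w]$, then $\rho=\beta(w)$ solves
\begin{equation}\label{source}
\rho_t=\Delta\rho^m+\nabla\cdot(\rho\nabla\Phi)+(c-\Delta\Phi)\rho .
\end{equation}

\begin{thm}[Known results]\label{known}
Let $B$ be a ball.
\begin{itemize}
\item[(a)] {\rm\cite[Chapters IV, V]{LSU}} Let $c\in C^\infty(\overline B)$,
$0\le f\in C_c(B)$ and $\e>0$. The equation $w_t=F_c[w]$ has a solution in
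$C(\overline B\times[0,\infty))\cap C^{2,1}(\overline B\times(0,\infty))$ equal
to $f+\e$ on the parabolic boundary. With $\lambda=a\max|c|$, it satisfies
$\e e^{-\lambda t}\le w\le(\max f+\e)e^{\lambda t}$.
\item[(b)] {\rm\cite{DiB}} Positive classical solutions of $w_t=F_c[w]$ in
$B\times(t_1,t_2]$ have, on each compact subset, a modulus of continuity
depending only on the geometry, on $m,n$, and on bounds for $w$, $|c|$ and
$\|\Phi\|_{C^2(B)}$. They are equicontinuous up to $t=t_1$, locally in $B$, if
their initial values are equicontinuous.
\item[(c)] {\rm\cite[Chapter V, Theorem 1.1]{LSU}} Let $G$ be a classical
solution of $G_t=\nabla\cdot(\sigma\nabla G)+f$ in $B\times(0,1]$, where
$|G|\le2$, $N^{-1}\le\sigma\le N$ and $|f|\le N(1+|\nabla G|^2)$. Then
$G(\cdot,1)$ is H\"older continuous on the concentric ball of half the radius,
with exponent and norm depending only on $n$, $N$ and the radius.
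\item[(d)] The zero flux problem has at most one weak solution
{\rm\cite{BH}}. Two weak solutions that are ordered on the parabolic boundary
of $B\times(0,T)$ are ordered inside {\rm\cite[Theorem 2.3]{KZ}}.
\end{itemize}
\end{thm}

Part (d) is used only to identify our solution with those of \cite{BH} and
\cite{CJMTU}.

\subsection{Construction of Test Functions}

Fix a ball $B\supset\supp u_0$ and a time $T>0$. Choose smooth functions
$c_j^-<\Delta\Phi<c_j^+$ on $\overline B$ that converge uniformly to
$\Delta\Phi$, with $c_{j+1}^+<c_j^+$. For $0<\e\le1$, Theorem \ref{known}(a)
provides solutions
$$
\begin{array}{lll}
w^+_{j,\e} & \mbox{of }\ w_t=F_{c_j^+}[w] & \mbox{with data }\ u_0+\e,\\[1ex]
w^-_{j,\e} & \mbox{of }\ w_t=F_{c_j^-}[w] & \mbox{with data }\ (u_0-1/j)_++\e .
\end{array}
$$
The two families are close in $L^1$.

\begin{lemma}\label{L1}
Let $\rho^\pm=\beta(w^\pm_{j,\e})$. Then $\int_B(\rho^+-\rho^-)_+\,dx\to0$ as
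$j\to\infty$, uniformly for $\e\le1$ and $t\le T$.
\end{lemma}

\begin{proof}
Subtract the two equations \eqref{source}, and put $z=\rho^+-\rho^-$ and
$y=(\rho^+)^m-(\rho^-)^m$. These have the same sign and vanish on $\partial B$.
Multiply by $\min(y_+/\delta,1)$, integrate over $B$, and let $\delta\to0$. The
diffusion term is nonpositive, and the drift term tends to
$\int_B\nabla\cdot(z_+\nabla\Phi)=0$. Thus
$$
\frac d{dt}\int_Bz_+\le\int_B(c_j^+-\Delta\Phi)\rho^++(\Delta\Phi-c_j^-)\rho^- .
$$
The right side and $z(\cdot,0)$ tend to zero uniformly as $j\to\infty$.
\end{proof}

The next lemma is the heart of the uniqueness proof.

\begin{lemma}\label{key}
Let $v\in C(\R^n\times[0,T])$ have property {\rm(S)}, with
$v(\cdot,0)\ge u_0$. Fix $j$ and let $\lambda=a\max|c_j^-|$. Then for all
sufficiently small $\e$,
$$
w^-_{j,\e}\le v+2\e e^{\lambda T}\quad\mbox{in }\overline B\times[0,T].
$$
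\end{lemma}

\begin{proof}
Write $w=w^-_{j,\e}$ and $c=c_j^-$. Let $M$ bound $w$ on
$\overline B\times[0,T]$ for all $\e\le1$. Let $L$ bound $|D^2\Phi|$ within
distance $2$ of $B$. Choose $0<r<1$ such that
\begin{equation}\label{r}
(u_0(x)-1/j)_+\le u_0(y),\quad c(x)\le\Delta\Phi(y)
\qquad\mbox{if }x\in\overline B,\ |x-y|\le2r .
\end{equation}
Below, $o(1)$ refers to $\e\to0$ with all of these fixed.

\medskip
1. Let $g:\R\to(1,\infty)$ solve $g'=\log g$ with $g(0)=2$. Then
$$
g'>0,\qquad gg''=g',\qquad g(s)/s\to\infty\ \mbox{ as }s\to\infty .
$$
With $\mu=4ae^{\lambda T}+2L+1$ and $R(t)=r^2e^{-\mu t}$, define
$$
\phi(z,t)=\e e^{\lambda t}\,g\Big(\frac{|z|^2-R(t)}{\e}\Big).
$$
Note that $\phi>\e$ everywhere, and that $\phi\le2\e e^{\lambda T}$ when
$|z|^2\le R(t)$. So the lemma follows, on taking $y=x$, from the claim
\begin{equation}\label{claim}
w(x,t)-v(y,t)<\phi(x-y,t)\qquad(x\in\overline B,\ y\in\R^n,\ 0\le t\le T).
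\end{equation}
Wherever \eqref{claim} fails we have $\phi\le M$. Since $g$ is superlinear,
this forces
\begin{equation}\label{near}
|x-y|^2\le R(t)+\e g^{-1}(M/\e)=R(t)+o(1),
\end{equation}
and in particular $|x-y|\le2r$ for small $\e$. By \eqref{r} and $\phi>\e$, the
claim holds for $t=0$ and for $x\in\partial B$. If it is false, there is thus a
first time $t_0>0$ at which equality holds, at some $x_0\in B$ and
$y_0\in\R^n$. Put $z_0=x_0-y_0$.

\medskip
2. The penalization is small at this point. By \eqref{near} there is $y_1$ with
$|x_0-y_1|^2\le R(t_0)$ and $|y_1-y_0|=o(1)$. At time $t_0$ the non-strict form
of \eqref{claim} gives $w(x_0)\le v(y_1)+2\e e^{\lambda T}$. As $v$ is
uniformly continuous on compact sets,
\begin{equation}\label{small}
\phi(z_0,t_0)=w(x_0,t_0)-v(y_0,t_0)
\le v(y_1,t_0)-v(y_0,t_0)+2\e e^{\lambda T}=o(1).
\end{equation}

3. From now on $w$, $v$ and $\phi$ are evaluated at $(x_0,t_0)$, $(y_0,t_0)$
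and $(z_0,t_0)$. Varying $x$ alone gives $\nabla w=\nabla\phi$ and
$\Delta w\le\Delta\phi$. Varying $x$ and $y$ together shows that
$(y,t)\mapsto w(y+z_0,t)-\phi(z_0,t)$ touches $v$ from below at $(y_0,t_0)$.
Property (S) gives
$$
w_t-\phi_t\ge a\,v\,\big(\Delta w+\Delta\Phi(y_0)\big)
+\nabla w\cdot\big(\nabla w+\nabla\Phi(y_0)\big).
$$
Subtract this from the equation for $w$, and use $w-v=\phi>0$ and \eqref{r}:
\begin{equation}\label{ineq}
\phi_t\le a\phi\,\big(\Delta w+c(x_0)\big)+L|z_0||\nabla\phi|
\le a\phi\Delta\phi+\lambda\phi+L|z_0||\nabla\phi| .
\end{equation}
Let $\eta=e^{\lambda t_0}g'>0$. Because $gg''=g'$, we have
$$
\phi_t=\lambda\phi+\mu R\eta,\qquad \nabla\phi=2\eta z_0,\qquad
\phi\Delta\phi=\big(2n\phi+4e^{\lambda t_0}|z_0|^2\big)\eta .
$$
Insert this in \eqref{ineq} and divide by $\eta$. By \eqref{near} and
\eqref{small},
$$
\mu R(t_0)\le2na\phi+(\mu-1)|z_0|^2\le(\mu-1)R(t_0)+o(1).
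$$
This is impossible for small $\e$, since $R(t_0)\ge r^2e^{-\mu T}$.
\end{proof}

\subsection{Comparison Principle and Identification with Weak Solution}

Lemma \ref{contact} holds, with the same proof, for any $F_c$ in place of $F$.
It gives $w^+_{k,\e'}<w^+_{j,\e}$ whenever $k>j$ and $\e'<\e$. Hence
$$
u^B:=\inf_{j,\e}w^+_{j,\e}=\lim_{j\to\infty}w^+_{j,1/j}.
$$
By Theorem \ref{known}(b) the limit is locally uniform in $B\times[0,\infty)$.

\begin{thm}[Comparison Principle]\label{cp}
Let $v_1,v_2\in C(\R^n\times[0,T])$.
\begin{itemize}
\item[(a)] If $v_1$ is a viscosity subsolution supported in $B\times[0,T]$ and
$v_1(\cdot,0)\le u_0$, then $v_1\le u^B$ in $B\times[0,T]$.
\item[(b)] If $v_2$ has property {\rm(S)} and $v_2(\cdot,0)\ge u_0$, then
$u^B\le v_2$ in $B\times[0,T]$.
\end{itemize}
Consequently, a viscosity subsolution with bounded support on $[0,T]$ stays
below any function with property {\rm(S)} that starts above it.
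\end{thm}

\begin{proof}
Since $c_j^+>\Delta\Phi$, Lemma \ref{contact} gives $v_1<w^+_{j,\e}$, which
proves (a). For (b), use $u^B\le w^+_{j,\e}$ to write, at each time $t\le T$,
$$
\int_B\big(\beta(u^B)-\beta(v_2)\big)_+
\le\int_B(\rho^+-\rho^-)_++\int_B\big(\rho^--\beta(v_2)\big)_+ .
$$
Let $\e\to0$ and then $j\to\infty$. The last term disappears by Lemma \ref{key}
and the other by Lemma \ref{L1}. For the final statement, take
$u_0=v_1(\cdot,0)$ and $B$ large.
\end{proof}

The following lemma is needed only for potentials that do not confine. It moves
a barrier along a streamline, as in \cite{KPW}.

\begin{lemma}\label{speed}
Suppose $|D^2\Phi|\le L$ in $\R^n$. A bounded viscosity subsolution
$v\in C(\R^n\times[0,T])$ with compactly supported initial data has bounded
support on $[0,T]$.
\end{lemma}

\begin{proof}
Let $v<M$. Let $X'=-\nabla\Phi(X)$, with $X(0)$ at distance at least $1$ from
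$\supp v(\cdot,0)$. Put $A=Me^{\Lambda t}$ and $w=A(|x-X(t)|^2+\e)$. Then
$$
F[w]-w_t\le\big((2na+4)A+(na+2)L-\Lambda\big)w<0\qquad\mbox{for }t\le1/\Lambda,
$$
if $\Lambda=\Lambda(M,L,m,n)$ is large. Apply Lemma \ref{contact} in the tube
$|x-X(t)|\le1$ and let $\e\to0$. We get $v(X(t),t)=0$ for $t\le1/\Lambda$. The
flow of $-\nabla\Phi$ is a global homeomorphism, so $v$ has bounded support on
$[0,1/\Lambda]$. Now iterate.
\end{proof}

\begin{proof}[Proof of existence and of part (a) of the Main Theorem]
1. We have $F[C-\Phi]=0$ for every constant $C$. So Lemma \ref{S}(b) and
Theorem \ref{cp}(b) give $u^B\le(C_1-\Phi)_+$ for every $B$. For the ball $B_k$
of radius $k$, choose $w_k=w^+_{j,1/j}$ and $c_k=c_j^+$ with $j\ge k$ so large
that
$$
|w_k-u^{B_k}|\le1/k\ \mbox{ in }B_{k-1}\times[0,k],\qquad
0<c_k-\Delta\Phi\le1/k\ \mbox{ in }B_k .
$$
The $w_k$ are locally uniformly bounded. By Theorem \ref{known}(b), a
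subsequence converges locally uniformly in $\R^n\times[0,\infty)$ to a function
$u$ with $u(\cdot,0)=u_0$. Then $u^{B_k}\to u$ as well, so both parts of
Theorem \ref{cp} hold for $u$ in the whole space.

\medskip
2. Suppose $\varphi$ touches $u$ from above at $(x_0,t_0)$. Adding
$|x-x_0|^4+(t-t_0)^2$, we may assume that the contact is strict. In a small
backward cylinder, $w_k-\varphi$ then has maximum points tending to
$(x_0,t_0)$. At these points
$$
\varphi_t\le a\,w_k(\Delta\varphi+c_k)
+\nabla\varphi\cdot(\nabla\varphi+\nabla\Phi),
$$
and in the limit $\varphi_t\le F[\varphi]$. Condition (i) of Definition
\ref{visc} is proved in the same way. In the situation of (ii), $\varphi<w_k$
on $\partial_p\Sigma$ for large $k$. Lemma \ref{contact} gives $\varphi<w_k$ in
$\Sigma$, and so $\varphi\le u$.

\medskip
3. Take $R$ with $u_0\le(R-|x|^2)_+$, and let $W=R+Nt-|x|^2$. For $t\le1/N$,
both $W$ and $|x|^2$ are at most $R+1$ on $\{W\ge0\}$. So $F[W]\le N=W_t$ there
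if $N$ is large, and $u\le W_+$ for $t\le1/N$. Thus $u$ has bounded support for
a short time. In particular $u(\cdot,t)\to u_0$ uniformly, and $u$ is a
viscosity solution.

If $\{\Phi\le C_1\}$ is bounded, the support stays bounded because
$u\le(C_1-\Phi)_+$. If $|D^2\Phi|\le L$, comparison gives
$u\le e^{anLt}\max u_0$, and Lemma \ref{speed} applies.

\medskip
4. Let $v$ be any viscosity solution with data $u_0$. Lemma \ref{S}(a) and
Theorem \ref{cp}(b) give $u\le v$. If $v$ has bounded support on $[0,T]$,
Theorem \ref{cp}(a) gives $v\le u$ there.

\medskip
5. Test \eqref{source} for $\rho_k=\beta(w_k)$ with $\zeta^2\rho_k^m$, where
$\zeta(x)$ is a cutoff. This bounds $\nabla\rho_k^m$ in
$L^2_{loc}(\R^n\times[0,\infty))$. Passing to the limit in \eqref{source}, we
see that $\rho=\beta(u)$ is a weak solution.

Suppose that $u$ has bounded support on $[0,T]$. A test function equal to $1$
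near the support shows that the mass is $m_0$. A viscosity solution of mass
$m_0$ lies above $u$, and therefore equals $u$. In any $\Omega$ containing its
support, $\rho$ solves the zero flux problem, so it is the solution of
\cite{BH} by Theorem \ref{known}(d). Finally, let $\tilde\rho$ be a weak
solution in $\R^n$ with data $\rho_0$ and mass $m_0$, as in \cite{CJMTU}. On
the boundary of a large ball $\rho=0\le\tilde\rho$. Hence $\rho\le\tilde\rho$
by Theorem \ref{known}(d), and equality of the masses gives $\rho=\tilde\rho$.
\end{proof}

\begin{remark}\label{example}
Without a restriction on the support or the mass, uniqueness can fail, because
mass may enter from infinity. Take $n=1$ and $m=2$, so that the equation is
$u_t=(u(u+\Phi)_x)_x$. Let
$$
u_*=(1+x^2)^{-1},\qquad \Phi=x+x^3/3-u_* .
$$
Then $u_*(u_*+\Phi)_x=1$, so $u_*$ is stationary. Let $u_0<u_*$, and let $v_k$
be the classical solution on $(-k,k)$ with data $u_0+u_*(k)$. For large $k$ we
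have $v_k\le u_*$, with equality at $x=k$. Hence $v_k(v_k+\Phi)_x\ge1$ at
$x=k$.

A subsequence converges locally uniformly to some $v\le u_*$. This limit is a
viscosity solution with data $u_0$, by Step 2 above with the strong maximum
principle in place of Lemma \ref{contact}. Let $b>0$, and let $\zeta$ increase
smoothly from $0$ to $1$ on $[b,b+1]$ and be constant on either side. Then
$$
\frac1b>\int_b^\infty u_*\ge\int v_k(\cdot,T)\,\zeta
\ge T+\int_0^T\!\!\int\Big(\tfrac12v_k^2\zeta''-v_k\Phi'\zeta'\Big).
$$
So for $b>1/T$ the limit $v$ cannot vanish on all of $[b,b+1]\times[0,T]$. Its
support is unbounded on every $[0,T]$, and therefore $v\ne u$.
\end{remark}

\section{Convergence to Equilibrium}

Assume the hypotheses of part (b), and normalize so that
$\min\Phi=\Phi(0)=0$. Write $D_s=\{\Phi\le s\}$ and $D=D_{C_1}$. For
$s\le C_1$ these sets are compact, and they shrink to $\{0\}$ as $s\to0$. The
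mass of $(C-\Phi)_+$ is continuous and strictly increasing in $C\in[0,C_1]$,
and it is at least $m_0$ for $C=C_1$. This determines $C_0\in(0,C_1]$.

Put $h=u+\Phi$ and
$$
C^-(t)=\min_{\R^n}h(\cdot,t),\qquad C^+(t)=\max_{\supp u(\cdot,t)}h(\cdot,t),
\qquad \omega(t)=C^+(t)-C^-(t).
$$
The numbers $C^\pm(t)$ are the best constants in
\begin{equation}\label{trap}
(C^-(t)-\Phi)_+\le u(\cdot,t)\le(C^+(t)-\Phi)_+ .
\end{equation}
By Theorem \ref{cp}, $C^-$ is nondecreasing and $C^+$ is nonincreasing. By
conservation of mass, $0\le C^-\le C_0\le C^+\le C_1$. We will show that
$\omega$ decays exponentially.

\subsection{Monotone potential}

We first gain a factor $1/2$ near the minimum of $\Phi$.

\begin{lemma}\label{core}
There is $s\in(0,C_0/4]$ such that
$\osc_{D_s}h(\cdot,t+1)\le\omega(t)/2$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Fix a ball $B\subset D_{C_0/4}$ centered at $0$, and write $\omega=\omega(t)$.
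We may assume $\omega>0$, since otherwise $u=u_\infty$ from time $t$ on. We
apply the quoted estimates to the approximations $w_k\to u$ of Section 2.4 in
$B\times(t,t+1]$, where $w_k\le C_1+1$ for large $k$.

Suppose $\omega\ge C_0/2$. By Theorem \ref{known}(b), $h(\cdot,t+1)$ has a
modulus of continuity near $0$ that does not depend on $t$. Its oscillation on
$D_s$ is therefore at most $C_0/4$ for small $s$.

Suppose $\omega<C_0/2$. Then $C^-(t)>C_0/2$, so in $B\times(t,t+1]$ we have
$u\ge C_0/4$ and $C^-(t)\le h\le C^+(t)$. The function
$G=(w_k+\Phi-C^-(t))/\omega$ solves
$$
G_t=\nabla\cdot(aw_k\nabla G)+(1-a)(\omega\nabla G-\nabla\Phi)\cdot\nabla G
+aw_k(c_k-\Delta\Phi)/\omega .
$$
For large $k$ we have $|G|\le2$ and $w_k\ge C_0/8$, and the last term is at
most $1$ in size. Theorem \ref{known}(c) then gives a H\"older bound for
$h(\cdot,t+1)/\omega$ near $0$ that does not depend on $t$. Its oscillation on
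$D_s$ is at most $1/2$ for small $s$.
\end{proof}

One barrier now carries this gain over all of $D$. Let
$$
\gamma=\min\{|\nabla\Phi|^2:\ s/2\le\Phi\le C_1\}>0 .
$$

\begin{lemma}\label{contraction}
There are $T>0$ and $\kappa\in(0,1)$ such that
$\omega(t+1+T)\le(1-\kappa)\,\omega(t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $C^\pm$ and $\omega$ denote the values at time $t$, and let $\tau$ be the
time elapsed since $t+1$. Define $T$ by $s+\gamma T=C_1+1$. For
$0\le\tau\le T$ set
$$
q=(s+\gamma\tau-\Phi)_+,\qquad \psi=e^{-\lambda\tau}q^3,\qquad
W^\pm=C^\pm-\Phi\mp\theta\psi,\qquad \theta=\frac{\omega}{4s^3},
$$
where $\lambda\ge3\gamma/s$ will be fixed below. Then $0\le\psi\le s^3$, so
$\theta\psi\le\omega/4$ and $W^\pm\le C_1-\Phi$. In particular
$\{W^\pm\ge0\}\subset D$.

\medskip
1. We claim that $(W^-)_+$ is a viscosity subsolution and that $(W^+)_+$ has
property (S). A direct computation gives
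$$
W^\pm_\tau-F[W^\pm]
=\mp\theta\big(\psi_\tau-aW^\pm\Delta\psi+\nabla\Phi\cdot\nabla\psi\big)
-\theta^2|\nabla\psi|^2 .
$$
By Lemma \ref{S}(b), it is enough to show that
$$
E:=\psi_\tau-aW\Delta\psi+\nabla\Phi\cdot\nabla\psi+\theta|\nabla\psi|^2\le0
\qquad\mbox{for }x\in D,\ 0\le W\le C_1 .
$$
We have
$$
E=e^{-\lambda\tau}q\,\Big[-\lambda q^2+3q\big(\gamma-|\nabla\Phi|^2\big)
+3aW\big(q\Delta\Phi-2|\nabla\Phi|^2\big)
+9\theta e^{-\lambda\tau}q^3|\nabla\Phi|^2\Big].
$$
Choose $q_0\in(0,s/2]$ with $q_0\max_D|\Delta\Phi|\le2\gamma$. Where
$0<q\le q_0$ we have $\Phi\ge s/2$, so $|\nabla\Phi|^2\ge\gamma$ and the two
middle terms are nonpositive. Where $q\ge q_0$ they are at most $Nq^2$. The
last term is at most $Nq^2$ everywhere, because $\theta\le C_1/(4s^3)$ and
$q\le C_1+1$. Here $N$ does not depend on $\lambda$ or $t$. The claim follows
with $\lambda=\max(3\gamma/s,\,2N)$.

\medskip
2. At $\tau=0$ we have $C^-\le h\le C^+$ on $D_s$. By Lemma \ref{core}, either
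$h\ge C^-+\omega/4$ on $D_s$, or $h\le C^+-\omega/4$ on $D_s$. Since
$\psi(\cdot,0)$ vanishes outside $D_s$, \eqref{trap} gives $u\ge(W^-)_+$ in the
first case and $u\le(W^+)_+$ in the second. By Theorem \ref{cp}, the same
inequality holds at $\tau=T$.

At that time $q\ge1$ on $D$. So $\theta\psi\ge\kappa\omega$ on $D$, where
$\kappa=e^{-\lambda T}/(4s^3)\le1/4$. Outside $D$ we have $u=0$ and $h>C_1$.
Thus $C^-$ has increased by at least $\kappa\omega$ in the first case, and
$C^+$ has decreased by at least $\kappa\omega$ in the second.
\end{proof}

\begin{proof}[Proof of part (b) of the Main Theorem]
Lemma \ref{contraction} gives
$$
\omega(t)\le C_1(1-\kappa)^{\lfloor t/(T+1)\rfloor}.
$$
By \eqref{trap}, $|u(\cdot,t)-u_\infty|\le\omega(t)$. Moreover, $\Gamma_t(u)$
and $\Gamma(u_\infty)=\{\Phi=C_0\}$ both lie in the layer
$\{C^-(t)\le\Phi\le C^+(t)\}$.

Suppose $\omega(t)\le C_0/2$, so that $|\nabla\Phi|\ge\sqrt\gamma$ in the
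layer. Each point of the layer then lies on an integral curve of
$\nabla\Phi/|\nabla\Phi|^2$ that runs from $\{\Phi=C^-(t)\}$ to
$\{\Phi=C^+(t)\}$ and has length at most $\omega(t)/\sqrt\gamma$. This curve
meets $\Gamma(u_\infty)$. It also meets $\Gamma_t(u)$, since it starts in the
closure of $\{u(\cdot,t)>0\}$ and ends at a zero of $u(\cdot,t)$. If instead
$\omega(t)>C_0/2$, we use that both free boundaries lie in $D$. In either case
$$
d_H\big(\Gamma_t(u),\Gamma(u_\infty)\big)
\le\Big(\frac1{\sqrt\gamma}+\frac{2\operatorname{diam}D}{C_0}\Big)\,\omega(t),
$$
and \eqref{rate} follows.
\end{proof}

\subsection{Convex potential}

\begin{proof}[Proof of part (c) of the Main Theorem]
The hypotheses of (b) hold, so it remains to track the constants. Let $L$ be
the $C^2$ norm of $\Phi$ on $D$. On this convex set,
$$
\tfrac12k_0|x|^2\le\Phi\le\tfrac12L|x|^2,\qquad |\nabla\Phi|^2\ge2k_0\Phi .
$$
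We have $C_1\le\max u_0+2L$, which also bounds $\operatorname{diam}D$. The
inequality $m_0\le\beta(C_0)\,|B_{\sqrt{2C_0/k_0}}|$ bounds $C_0$ from below.
In Lemma \ref{core} we may take the ball of radius $\sqrt{C_0/(2L)}$, and $D_s$
lies in the closed ball of radius $\sqrt{2s/k_0}$. So $s$ can be chosen in
terms of the quantities listed in (c). Finally $k_0s\le\gamma\le L^2$. Hence
$T$, $q_0$, $\lambda$ and $\kappa$, and with them $K$ and $\alpha$, are
controlled by the same quantities.
\end{proof}

\end{document}
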